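\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HP}{{\mathbb{HP}}}
\newcommand{\F}{{\mathcal F}}

\begin{document}
\title[Collapsing spin cobordism classes]{Collapsing spin cobordism classes without $\F$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Paternain and Petean that every spin cobordism
class of positive dimension contains a connected manifold whose volume can be collapsed
with sectional curvature bounded from below. One elementary lemma on circle actions
replaces the theory of $\F$-structures, and a free quotient of $K3\times K3$ replaces
Joyce's manifold with holonomy $\mathrm{Spin}(7)$.
\end{abstract}

\maketitle

\section{Introduction}

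For a closed smooth manifold $M$ of positive dimension, consider the following variant
of Gromov's minimal volume \cite{G}:
\[\Vol_K(M):=\inf_g\{\Vol(M,g):\ K_g\geq -1\},\]
where $K_g$ is the sectional curvature of $g$. By scaling, $\Vol_K(M)=0$ exactly when $M$
has metrics of arbitrarily small volume with a common lower bound on $K_g$.

The usual source of such metrics is an $\F$-structure, a compatible system of local torus
actions. J.~Cheeger and M.~Gromov \cite{CG} used polarized $\F$-structures to collapse
volume with bounded curvature, and G.~Paternain and J.~Petean \cite{PP0} showed that any
$\F$-structure forces $\Vol_K=0$. In \cite{PP} the latter authors asked whether $\Vol_K$
vanishes for all simply connected manifolds of dimension at least five, as its scalar
curvature analogue does \cite{Pe}. They reduced this question to one about surgery by
proving:

\medskip
\noindent{\bf Theorem A.} {\it For $n\geq1$, every class in $\Omega_n^{\rm Spin}$ is
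represented by a closed connected spin manifold $N$ with $\Vol_K(N)=0$.}
\medskip

Their proof, the only one we know of, starts from S.~Stolz's theorem \cite{S} on
$\HP^2$-bundles. That theorem leaves two tasks: to collapse a {\it Bott manifold} (a spin
8-manifold with $\hat A=1$), and to collapse certain connected sums. For the first, they
build an $\F$-structure with fifteen open sets on one of D.~Joyce's resolutions of
$T^8/\Z_2^4$ \cite{J}. For the second \cite[Theorem B]{PP}, they extend an $\F$-structure
across the connected sum and interpolate between the metrics constructed in \cite{CG,PP0}
and metrics with shrinking fibers.

We keep the reduction through Stolz's theorem and simplify both tasks. Our Bott manifold is
\[B=(K3\times K3)/\Z_4,\]
where the generator acts by $(x,y)\mapsto(y,\iota x)$ and $\iota$ is an Enriques
involution. It is collapsed by product metrics, so there is nothing to construct in
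dimension eight.

For connected sums we use the following notion. Call a closed connected manifold $M$ of
dimension $n\geq3$ {\it thin} if it has metrics $g_\delta$, for small $\delta>0$, such that:
\begin{enumerate}
\item $K_{g_\delta}$ is bounded from below independently of $\delta$, and
$\Vol(M,g_\delta)\to0$ as $\delta\to0$;
\item on some fixed domain $D^k\times F\subset M$, with $k\geq2$ and $F$ closed and
connected, $g_\delta$ is a product $b+h_\delta$, where the metric $b$ on the disk $D^k$
does not depend on $\delta$.
\end{enumerate}

\medskip
\noindent{\bf Theorem B$'$.} {\it A connected sum of finitely many oriented thin
$n$-manifolds has $\Vol_K=0$.}
\medskip

This takes the place of \cite[Theorem B]{PP}, which we neither use nor reprove. Both
Theorem B$'$ and the collapse of $K3$ come from Lemma \ref{fill}, which says that a piece
carrying a circle action costs at most four times the volume of its boundary, whatever
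its topology. In that lemma the boundary metric is fixed first and the circle is shrunk
afterwards, so there are no rates of collapse to match. No result of \cite{CG,J,PP0,PP}
is needed.

Several ideas are borrowed. The decomposition of the Kummer surface in Subsection
\ref{k3}, and the rotation of a disk in the base to deal with a connected sum, are adapted
from \cite[Sections 3.1 and 4]{PP}. Lemma \ref{fill} combines Cheeger's deformation
\cite{C}, used for collapsing in \cite{Ya,PP0}, with the cusps familiar from the collapse
of graph manifolds \cite{G,CG}. The estimate for shrinking fibers is due to K.~Fukaya and
T.~Yamaguchi \cite[Theorem 0.18]{FY}. The involution $\iota$ is D.~Lieberman's (see
\cite[Section 4]{Oh}). The action defining $B$ imitates the classical free $\Z_4$-action
on $S^2\times S^2$ (see \cite{HH}), and free quotients of products of $K3$ surfaces are
well known in algebraic geometry (see for instance \cite{Kr}).

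\section{Preliminaries on circle actions}

We use two standard facts about curvature. First, a bound $K\geq-\kappa$ with
$\kappa\geq0$ passes to Riemannian products, and to the base of a Riemannian submersion
\cite{ON}. In particular, the product of a thin manifold with any closed connected
manifold is thin. Second, each sectional curvature of $dt^2+\rho(t)^2h$ is a convex
combination of $-\rho''/\rho$ and a value of $(K_h-\rho'^2)/\rho^2$ \cite{BO}.

Let $S^1=\R/2\pi\Z$ act non-trivially and isometrically on a compact connected manifold
$(W,g)$, with generating field $\xi$. The {\it Cheeger deformation} $g^\varepsilon$ is the
metric induced by $g+\varepsilon^2d\theta^2$ on the diagonal quotient
$(W\times S^1)/S^1\cong W$. It is obtained from $g$ by leaving $\xi^\perp$ unchanged and
multiplying the length of $\xi$ by $\varepsilon/\sqrt{\varepsilon^2+|\xi|^2}$. If
$K_g\geq-\kappa$ with $\kappa\geq 0$, then $K_{g^\varepsilon}\geq-\kappa$ by the first
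fact. The zeros of $\xi$ have measure zero, so by dominated convergence
\[\Vol(W,g^\varepsilon)=\int_W\frac{\varepsilon}{\sqrt{\varepsilon^2+|\xi|^2}}\,dv_g
\longrightarrow0\qquad\mbox{as }\varepsilon\to0.\]

\begin{Lemma}\label{fill}
Let $W$ be a compact connected manifold with non-empty boundary and a circle action
generated by $\xi$. Let $h$ be a metric on $\partial W$ with $K_h\geq-\kappa$,
$\kappa\geq0$, for which $\xi$ is a parallel unit field. Then $W$ has a metric $g$, equal
to $dt^2+h$ on a collar of the boundary, with
\[K_g\geq-\kappa-3\qquad\mbox{and}\qquad\Vol(W,g)\leq4\Vol(\partial W,h).\]
\end{Lemma}

\begin{proof}
We shall twice attach a cylinder to the boundary; this does not change $W$. Write
$h=d\theta^2+h_0$, where $d\theta$ denotes the 1-form dual to $\xi$. Locally this is a
Riemannian product, because $\xi$ is parallel.

First we arrange the curvature bound, ignoring the volume. Take an invariant metric on
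$W$ equal to $dt^2+h$ on an equivariant collar, and multiply it by a constant $R^2>1$ so
large that $K\geq-1$. Attach a long cylinder with metric $dt^2+\rho(t)^2h$, where $\rho$
decreases from $R$ to $1$, is constant near both ends, and satisfies
$|\rho'|,|\rho''|\leq1$. The result is an invariant metric with $K\geq-\kappa-1$, again
equal to $dt^2+h$ near the boundary.

Next apply the Cheeger deformation, with $\varepsilon<e^{-2}$ so small that the volume
becomes less than $\Vol(\partial W,h)$. The curvature bound persists, and near the
boundary the metric is now $dt^2+r^2d\theta^2+h_0$ with
$r=\varepsilon/\sqrt{1+\varepsilon^2}<e^{-2}$.

Finally we restore the length of $\xi$ along a cusp. Since $\log r<-2$, there are
$\ell>2$ and a smooth function $u$ on $[0,\ell]$, going from $\log r$ to $0$ and constant
near both ends, with $0\leq u'\leq1$, $u''\leq2$, and $u'=1$ on $[1,\ell-1]$. Put $f=e^u$
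and attach $[0,\ell]\times\partial W$ with the metric
\[dt^2+f(t)^2d\theta^2+h_0.\]
Locally this is the product of $h_0$ with a surface of curvature
$-f''/f=-u''-u'^2\geq-3$. Its volume is $\Vol(\partial W,h)\int_0^\ell f$, and
$\int_0^\ell f\leq2+\int_1^{\ell-1}f'\leq3$.
\end{proof}

By uniqueness of collars, the collar in the lemma may be prescribed. So if $W$ is a domain
in a closed manifold, any metric given outside $W$ and equal to $dt^2+h$ near $\partial W$
extends smoothly over $W$ with these bounds.

\section{Some thin manifolds}

\subsection{The $K3$ surface}\label{k3}
Let $T=\C/(\Z+i\Z)$. Blow up the sixteen fixed points of $-1$ on $T\times T$ and divide by
the lifted involution. The result is the Kummer surface $X$. It is a $K3$ surface, so it
is spin with $\hat A(X)=2$, and $dz\wedge dw$ induces a nowhere vanishing holomorphic
2-form $\omega$ on it \cite{BHPV}. The involution
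\[\iota(z,w)=(z+\tfrac12,\ \tfrac12-w)\]
commutes with $-1$, so it acts holomorphically on $X$, and $\iota^*\omega=-\omega$. This
action is free: $\iota(z,w)$ differs from $(z,w)$ in the first coordinate and from
$(-z,-w)$ in the second.

We show that $X$ is thin, using $\iota$-invariant metrics. Let $\Sigma$ be $T$ minus the
open disks of radius $1/8$ about the four points $p$ with $2p=0$. Then $X$ is the union of
$X_0=(\Sigma\times T)/\pm1$ and four connected pieces $W_p$ lying over the closed disks.
The rotations $(p+\zeta,w)\mapsto(p+e^{i\theta}\zeta,w)$ are holomorphic, commute with
$-1$ and fix the points that are blown up. Hence they define a circle action on $W_p$.

Let $\Lambda$ be the group of order four generated by $z\mapsto-z$ and
$z\mapsto z+\frac12$. Choose a $\Lambda$-invariant metric $b$ on $\Sigma$ which equals
$|d\zeta|^2/|\zeta|^2=dt^2+d\theta^2$ near each boundary circle. The metrics
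$b+\delta^2|dw|^2$ descend to $X_0/\iota$, with curvature bounded independently of
$\delta$ and volume $O(\delta^2)$. On each $\partial W_p$ they induce a flat metric of
volume $\pi\delta^2$ for which $\partial_\theta$ is a parallel unit field. Since $\iota$
exchanges $W_p$ and $W_{p+1/2}$,
\[X/\iota=(X_0/\iota)\cup W_0\cup W_{i/2}.\]
Extend the metrics over $W_0$ and $W_{i/2}$ by Lemma \ref{fill} and pull them back to $X$.
This gives $\iota$-invariant metrics $g_\delta$ satisfying (1).

Choose closed disks $D,D'$ in the interior of $\Sigma$ whose eight $\Lambda$-translates
are disjoint. Then $U=D\times T$ and $U'=D'\times T$ embed in $X$, and
$U,\iota U,U',\iota U'$ are disjoint. Condition (2) holds on $U$ and on $U'$.

\subsection{A Bott manifold}\label{bott}
Define $\sigma(x,y)=(y,\iota x)$ on $X\times X$. Its square $\iota\times\iota$ has no
fixed points, so $\sigma$ generates a free holomorphic $\Z_4$-action. Let $B$ be the
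quotient.

If $\omega_1,\omega_2$ are the pull-backs of $\omega$ from the two factors, then
$\sigma^*(\omega_1\wedge\omega_2)=-\omega_1\wedge\omega_2$. Thus the canonical bundle of
$B$ is the flat line bundle of the character $\sigma\mapsto-1$. It is the square of the
flat line bundle of the character $\sigma\mapsto i$, so $w_2(B)=c_1(B)\bmod2=0$. Hence
$B$ is spin, and
\[\hat A(B)=\tfrac14\hat A(X)^2=1.\]

The product metrics $g_\delta+g_\delta$ are $\sigma$-invariant, so they descend to metrics
on $B$ satisfying (1). The set $U\times U'$ is disjoint from its three translates
$U'\times\iota U$, $\iota U\times\iota U'$ and $\iota U'\times U$, and so it embeds in
$B$. Condition (2) holds on $D^4\times(T\times T)$ for any disk $D^4\subset D\times D'$.
Therefore $B$ is thin.

\subsection{Manifolds with a circle action}\label{circle}
A closed connected manifold of dimension $n\geq3$ with an effective circle action is thin.
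Indeed, a principal orbit has an invariant neighbourhood $D^{n-1}\times S^1$. Choose an
invariant metric of the form $b+d\theta^2$ there. Its Cheeger deformations satisfy (1)
and (2).

\subsection{Bundles with fiber $\HP^2$}\label{bundle}
Let $E\to Z$ be a bundle over a closed connected manifold, with fiber $F=\HP^2$ and
structure group $\mathrm{PSp}(3)$, acting by isometries of the standard positively curved
metric $g_F$. We claim that $E$ is thin. If $\dim Z\leq1$, the bundle is trivial because
$\mathrm{PSp}(3)$ is connected, and Subsection \ref{circle} applies.

If $\dim Z\geq2$, choose a metric $g_Z$ and a connection which is trivial over some disk.
Let $g_\delta$ be the orthogonal sum of $g_Z$ on the horizontal spaces and $\delta^2g_F$
on the fibers. Condition (2) holds over the disk, and the volume is $O(\delta^8)$.

To bound the curvature (cf.\ \cite{FY}), take normal coordinates $x$ at a point $z\in Z$
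and trivialize the bundle by radial parallel transport. Then $g_Z=g_{ij}(x)dx^idx^j$ is
Euclidean to first order at $0$. The connection form is $A_i(x)dx^i$, where the $A_i(x)$
are Killing fields of $F$ and $A_i(0)=0$. Substituting $x=\delta v$, and writing $y$ for
the point of $F$, we get
\[\delta^{-2}g_\delta=g_{ij}(\delta v)\,dv^idv^j
+\big|dy+\delta A_i(\delta v)\,dv^i\big|^2_{g_F}.\]
On $\{|v|\leq1\}\times F$ this differs from the non-negatively curved metric $|dv|^2+g_F$
by $O(\delta^2)$ in the $C^2$ norm, uniformly in $z$ since $Z$ is compact. So
$\delta^{-2}g_\delta$ has $K\geq-C\delta^2$ for a constant $C$, that is,
$K_{g_\delta}\geq-C$.

\section{Collapsing connected sums}

\begin{proof}[Proof of Theorem B$'$]
Let $M_1,\dots,M_m$ be oriented and thin, with metrics $b_i+h_{i,\delta}$ on
$D^{k_i}\times F_i$ as in (2). By (1), the metrics $h_{i,\delta}$ have a common lower
curvature bound and volume tending to zero. So we may change $b_i$ on a compact subset of
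the open disk, independently of $\delta$, without losing (1).

Embed $D^2\times S_i$ in the interior of $D^{k_i}$, where $S_i$ is a point if $k_i=2$ and
the sphere $S^{k_i-2}$ otherwise. Change $b_i$ so that it equals
$dt^2+d\theta^2+g_{S_i}$ near $\partial D^2\times S_i$. The circle acts on
\[W_i=D^2\times S_i\times F_i\subset M_i\]
by rotating $D^2$. Near each point of $\{0\}\times S_i\times F_i$ the action is the
standard one on $\C\oplus\R^{n-2}$. It commutes with an orientation-reversing reflection,
since $n\geq3$. Hence the oriented connected sum $W=W_1\#\cdots\#W_m$ can be formed
equivariantly at such points, and it carries a circle action. We have
\[M_1\#\cdots\#M_m=W\cup\bigsqcup_i\,(M_i-\operatorname{int}W_i).\]

Keep the given metrics outside $W$. They are products near $\partial W$, and on the $i$th
boundary component they induce $d\theta^2+g_{S_i}+h_{i,\delta}$. These boundary metrics
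have a common lower curvature bound and volume tending to zero, and $\partial_\theta$ is a
parallel unit field. For each $\delta$, extend over $W$ by Lemma \ref{fill}. The resulting
metrics satisfy (1).
\end{proof}

\section{Proof of Theorem A}

For $n=1,2$ we have $\Omega_n^{\rm Spin}\cong\Z_2$, and both classes are represented by
spin structures on a flat torus. Assume now that $n\geq3$.

We need two facts about the ring homomorphism
$\alpha:\Omega_*^{\rm Spin}\to KO_*({\rm point})$.
\begin{itemize}
\item[(a)] The group $KO_{8j+r}$, $0\leq r<8$, vanishes unless $r=0,1,2,4$. In these cases
it is generated by $\alpha(B^j\times Y_r)$, where $B$ is any Bott manifold, $Y_0$ is a
point, $Y_1$ is the non-bounding spin circle, $Y_2=Y_1\times Y_1$, and $Y_4$ is a $K3$
surface. This is Bott periodicity together with the values of $\alpha$ in dimensions up to
eight \cite[Section II.7]{LM}.
\item[(b)] (Stolz \cite{S}; see also \cite{KS}.) Every class in the kernel of $\alpha$ is
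represented by the total space of a bundle with fiber $\HP^2$ and structure group
$\mathrm{PSp}(3)$ over a closed, possibly empty or disconnected, spin manifold.
\end{itemize}

Take $B$ from Subsection \ref{bott} and $Y_4=X$. As $n\geq3$, an $n$-dimensional manifold
$B^j\times Y_r$ has a factor $B$ or $X$, so it is thin. The components of the total spaces
in (b) are thin by Subsection \ref{bundle}. Thinness does not depend on the orientation,
so by (a) and (b) every class in $\Omega_n^{\rm Spin}$ is a sum $[M_1]+\dots+[M_m]$ with
each $M_i$ thin. We may assume $m\geq1$, since $S^n$ bounds and is thin by Subsection
\ref{circle}. The connected spin manifold $N=M_1\#\cdots\#M_m$ represents the same class,
and $\Vol_K(N)=0$ by Theorem B$'$. \qed

\end{document}
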